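\documentclass[12pt]{article}
\usepackage{amssymb}

\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{{\cal D}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{corollary}[claim]{Corollary}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{Absence of one-electron molecules other than the hydrogen
molecular ion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{quote}
{\small We consider the Coulomb Hamiltonian of one electron and any
number of nuclei, which may be either clamped or quantum particles.
We prove that three or more nuclei of charge at least one are never
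bound; in particular, the ion ${\rm H}_3^{2+}$ has no ground state.
For integer charges and physical masses, ${\rm H}_2^+$ with its
isotopic variants is the only one-electron molecule.}
\end{quote}


\section{Introduction}

In this paper we determine which sets of atomic nuclei can be held
together by a single electron in nonrelativistic quantum mechanics.

The question is an old one in quantum chemistry. Two protons and an
electron form the stable ion ${\rm H}_2^+$; see \cite{Hi} for a
proof with finite masses. The next candidate is the ion
${\rm H}_3^{2+}$ with three protons, which has been studied since
Gordadse's calculation of 1935. Its history is told in
\cite{Gl,MAT}. The computations of the Born-Oppenheimer surface
indicate that it does not exist, but the margin is not large.
According to the results reviewed in \cite{MAT}, three equal charges
are bound if they are smaller than about $0.82$. Variational
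calculations also predict that three protons are bound in a
sufficiently strong magnetic field \cite{TLS}. As far as we know,
there has been no proof that ${\rm H}_3^{2+}$ is unstable, even for
clamped nuclei.

The problem is also a part of the mathematical theory of maximal
ionization. Most work in this area asks how many electrons can be
bound to given nuclei. We mention Lieb's bound \cite{Li}, its
improvement by Nam \cite{Na}, and the recent treatment of the helium
anion \cite{Lg}. On the positive side, Ruskai \cite{Ru1,Ru2} and
Solovej \cite{So} showed that diatomic ions break up when the
nuclear charges are too large. Bounds on the critical charges were
obtained by Duclos and Hogreve \cite{DH}, and the stability of two
nuclei with one electron was examined by Chen and Spruch \cite{CS}
and by Hogreve \cite{Ho}. A survey of few-charge systems is given in
\cite{ARV}. The results known to us concern two nuclei or large
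charges. Three unit charges bring an additional difficulty. One has
to deal with all shapes of the nuclear triangle, and the threshold to
be reached is the energy of ${\rm H}_2^+$, which is not known in
closed form.

We will show that one electron cannot bind three or more nuclei of
charges at least one. This is our main result,
Theorem~\ref{poly}. It holds for clamped nuclei, and for quantum
nuclei at least five times heavier than the electron. It also
identifies the best constant in the stability-of-matter inequality
for one electron, see Corollary~\ref{stab}. In Theorem~\ref{di} we
treat two nuclei, one of which has charge at least two. The clamped
case is known there, and our concern is to give a short analytic
proof for finite masses. The two theorems together yield the
classification stated in the abstract, Corollary~\ref{class}.

The proof needs no numerical input. We use the multiplier argument
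of Benguria and Lieb \cite{Li} with the quadratic weight introduced
by Nam \cite{Na}, but we apply it to the removal of a nucleus instead
of an electron. The unknown threshold then drops out. What remains is
an upper bound on the expectation of a function homogeneous of degree
one. An inequality for triangles turns it into an upper bound on the
spread of the electron, and this is incompatible with the uncertainty
principle and the virial theorem.


\setcounter{equation}{0}
\section{Coulomb systems with one electron} \label{prelim}

We begin by fixing the notation and collecting the standard facts
that will be needed. We use atomic units. The electron is at
$x\in\R^3$, and the nuclei have positions $y_j$, charges $z_j>0$ and
masses $m_j>0$, where $j=1,\dots,K$. We put $r_j:=|x-y_j|$,
$R_{ij}:=|y_i-y_j|$, and
$$ V:=\sum_j {z_j\over r_j}\,, \qquad U:=\sum_{i<j} {z_iz_j\over
R_{ij}}\,, \qquad Z:=\sum_j z_j\,, \qquad P:=\sum_{i<j} z_iz_j\,. $$
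The center-of-mass motion is removed by considering
translation-invariant functions of $(x,y_1,\dots,y_K)$. They are
identified with functions on $\R^{3K}$ by placing one particle at the
origin; the Lebesgue measure does not depend on the particle chosen.
Let $\nabla_0$ and $\nabla_j$ be the gradients with respect to $x$
and $y_j$. The Hamiltonian $H$ is the self-adjoint operator
associated with the form
\begin{equation} \label{form}
h[\psi]:=t[\psi]+\int (U-V)|\psi|^2\,, \qquad t[\psi]:={1\over 2}
\|\nabla_0\psi\|^2+\sum_j {\|\nabla_j\psi\|^2\over 2m_j}\,,
\end{equation}
on $H^1(\R^{3K})$. No permutation symmetry is imposed, cf.\
Remark~\ref{scope}.

Let $E:=\inf\sigma(H)$. We denote by $E^{(j)}$ the same quantity for
the system without the $j$th nucleus, and by $E_{ij}$ that for the
electron and the nuclei $i,j$ alone. For $K=1$ we have
$E=-z_1^2m_1/2(1+m_1)$. A cluster which does not contain the electron
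has spectral threshold zero. The HVZ theorem \cite[Thm.~XIII.17]{RS}
therefore takes the following form.

\begin{proposition} \label{HVZ}
If $K\ge 2$, then $\sigma_{ess}(H)=[\,\min_j E^{(j)},\infty)$. In
particular, $E\le E^{(j)}$ for every $j$.
\end{proposition}

In the clamped model $y=(y_1,\dots,y_K)$ is a configuration of
distinct points. The operator $-{1\over 2}\Delta-V+U$ on $L^2(\R^3)$
has a lowest eigenvalue $e(y)$, and we put $E^\cl:=\inf_y e(y)$. The
symbols $E^{\cl,(j)}$ and $E^\cl_{ij}$ have the obvious meaning.
Sending $y_j$ to infinity we get $E^\cl\le E^{\cl,(j)}$. The two
models are related by
\begin{equation} \label{BO}
E\ge E^\cl\,, \qquad E\to E^\cl \quad {\rm as} \quad \min_j
m_j\to\infty\,.
\end{equation}
The inequality follows by dropping the nuclear kinetic energy. For
the limit, put $y_1=0$ and take a trial function
$\chi(x)g(y_2,\dots,y_K)$ with $\chi,g\in C_0^\infty$. One chooses
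$g$ concentrated near an almost minimizing configuration and $\chi$
close to the corresponding eigenfunction, and then lets the masses
grow.

Finally, we recall the Coulomb, Hardy and Heisenberg inequalities.
For $\phi\in H^1(\R^3)$ and $a\in\R^3$ they read
\begin{eqnarray}
&& \int {|\phi|^2\over|x-a|}\le\|\phi\|\,\|\nabla\phi\|\,, \qquad
\int {|\phi|^2\over|x-a|^2}\le 4\|\nabla\phi\|^2\,, \label{hardy} \\
&& {3\over 2}\,\|\phi\|^2\le\|\,|x-a|\,\phi\|\,\|\nabla\phi\|\,.
\label{heis}
\end{eqnarray}


\setcounter{equation}{0}
\section{Formulation of the problem} \label{formul}

We say that the quantum system {\em binds} if $E$ is an eigenvalue of
$H$, whether or not it is isolated. If it does not bind, then $H$ has
no discrete spectrum, and $E=\min_j E^{(j)}$ by
Proposition~\ref{HVZ}. We say that the clamped system binds if the
function $e$ attains its infimum.

All our proofs are by contradiction, and they treat the two models at
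once. We suppose that the system binds and denote by $\psi$ a
normalized ground state. In the clamped case this means the
electronic ground state at a minimizing configuration. In that case
we set $1/m_j=0$, all integrals are over $x$ only, and $E,E^{(j)}$
stand for $E^\cl,E^{\cl,(j)}$. We write
$$ \av{F}:=\int F|\psi|^2\,, \qquad k:=\|\nabla_0\psi\|\,. $$
The energy cannot be lowered by dilating all the variables, including
the configuration $y$ in the clamped case. This gives the virial
relations
\begin{equation} \label{virial}
k^2\le 2t[\psi]=\av{V-U}=-2E\,.
\end{equation}

To make use of (\ref{virial}) we need a lower bound for the
two-center problem. Bounds of this type are known \cite{DH,Ho}. The
following one is not optimal, but it has a short proof, which we give
in the appendix.

\begin{proposition} \label{two}
For any two points $y_1,y_2\in\R^3$ at a distance $R>0$,
$$ -{1\over 2}\Delta-{1\over r_1}-{1\over r_2}+{7\over 4R}\ge
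-{1\over 2} \qquad {\rm on} \quad L^2(\R^3)\,. $$
\end{proposition}

Apply this to $\psi$ dilated by a factor $\lambda$, integrate over
the nuclear variables, and optimize in $\lambda$. Together with
(\ref{hardy}), this yields for all $i\ne j$
\begin{equation} \label{kbounds}
\av{{1\over r_i}+{1\over r_j}-{7\over 4R_{ij}}}\le k\,, \qquad
\av{{1\over r_j}}\le k\,, \qquad \av{{1\over r_j^2}}\le 4k^2\,.
\end{equation}


\setcounter{equation}{0}
\section{Removal of a nucleus} \label{removal}

Our next task is to extract information from the inequality $E\le
E^{(j)}$. Let
$$ W_j:=z_j\Bigg(\sum_{i\ne j}{z_i\over R_{ij}}-{1\over r_j}\Bigg) $$
be the interaction of the $j$th nucleus with the other particles. We
will need the sum of these interactions with quadratic weights,
\begin{equation} \label{Ddef}
D:=\sum_j r_j^2W_j=\sum_{i<j}z_iz_j\,{r_i^2+r_j^2\over R_{ij}}
-\sum_j z_jr_j\,.
\end{equation}

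\begin{proposition} \label{mult}
Suppose that $K\ge 2$ and that the system binds. \\[1mm]
(i) For every $j$ we have $\av{r_jW_j}\le{1\over 8}\av{1/r_j}$.
\\[1mm]
(ii) If $Z-z_j\ge 2$ for every $j$, then $D\ge 0$ and
\begin{equation} \label{Dbound}
\av{D}\le\sum_j\left({1\over 2}+{3\over 8m_j}\right).
\end{equation}
\end{proposition}
{\sl Proof:} Consider first the quantum case, and use the Jacobi
vector joining $y_j$ to the center of mass of the other particles.
Their total mass is $M_j:=1+\sum_{i\ne j}m_i$. The form $t$ splits
into their internal kinetic energy, which acts at a fixed Jacobi
vector, and the term ${1\over 2}(m_j^{-1}+M_j^{-1})
\|\nabla_j\phi\|^2$. Hardy's inequality in the variable $y_j$ and the
bound $E^{(j)}\ge E$ then give
$$ h[\phi]-E\|\phi\|^2\ge\int\left(W_j+{1\over 8m_jr_j^2}\right)
|\phi|^2\,, \qquad \phi\in H^1. $$
In the clamped case the same inequality follows directly from the
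definition of $E^{(j)}$.

Let $f=f(r_j)$ be real, bounded and Lipschitz. Testing the eigenvalue
equation with $f^2\psi$ we get $h[f\psi]-E\|f\psi\|^2={1\over 2}
(1+m_j^{-1})\av{f'^2}$. Consequently,
\begin{equation} \label{basic}
\av{f^2W_j}\le{1\over 2}\left(1+{1\over m_j}\right)\av{f'^2}
-{1\over 8m_j}\av{{f^2\over r_j^2}}.
\end{equation}

To prove (i), take $f(r)^2=\max\{1/n,\min\{r,n\}\}$. On the interval
$(1/n,n)$ we have $f'^2=1/4r$ and $f^2/r^2=1/r$, and $f'=0$ outside
it. The right side of (\ref{basic}) is thus at most ${1\over 8}
\av{1/r_j}$. Now let $n\to\infty$. Fatou's lemma applies to the
repulsive terms. Dominated convergence applies to the attractive one,
because $f^2/r\le 1+1/r$.

In (ii) some care is needed, since no decay of $\psi$ is assumed. Fix
$L>0$, put $g_j:=\min\{r_j,L\}$, and take $f^2=\min\{r_jg_j,n\}$.
Then $|f'|\le 1$ and $f^2/r_j\le L$. We let $n\to\infty$ in
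(\ref{basic}) by monotone convergence and sum over $j$. The result is
\begin{equation} \label{DL}
\av{D_L}\le\sum_j\left({1\over 2}+{1\over 2m_j}-{1\over 8m_j}
\av{{g_j\over r_j}}\right),
\end{equation}
where
$$ D_L:=\sum_{i<j}z_iz_j\,{r_ig_i+r_jg_j\over R_{ij}}
-\sum_j z_jg_j\,. $$
Since $R_{ij}\le r_i+r_j$ and $(r_i-r_j)(g_i-g_j)\ge 0$, the fraction
here is at least ${1\over 2}(g_i+g_j)$. Hence
$$ D_L\ge\sum_j z_jg_j\left({Z-z_j\over 2}-1\right)\ge 0\,. $$
As $L\to\infty$ we have $D_L\to D$ pointwise and $\av{g_j/r_j}\to 1$.
Thus $D\ge 0$, and (\ref{Dbound}) follows from (\ref{DL}) by Fatou's
lemma. \quad \QED


\setcounter{equation}{0}
\section{Absence of polyatomic ions} \label{polyat}

We now turn to systems with at least three nuclei. The charges need
not be integers in this section. We make the following assumptions:
\begin{description}
 \item{\em (a1)} $K\ge 3$ and $z_j\ge 1$ for all $j$.
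 \item{\em (a2)} The nuclei are clamped, or $K=3$ and all $m_j\ge 5$,
 or $K\ge 4$ and all $m_j\ge 1$.
\end{description}
First we estimate the kinetic energy of the electron.

\begin{proposition} \label{kin}
If (a1) holds and the system binds, then $k\le P/(K-1)$.
\end{proposition}
{\sl Proof:} We have $(K-1)(V-U)=\sum_{i<j}B_{ij}$, where
$$ B_{ij}:={z_i\over r_i}+{z_j\over r_j}-{(K-1)z_iz_j\over R_{ij}}
\,. $$
Label a given pair so that $z_i\ge z_j$. Since $(K-1)z_i\ge 2$,
$$ B_{ij}\le{z_i-z_j\over r_i}+z_j\left({1\over r_i}+{1\over r_j}
-{7\over 4R_{ij}}\right). $$
By (\ref{kbounds}) we get $\av{B_{ij}}\le z_ik\le z_iz_jk$. Then
(\ref{virial}) gives $(K-1)k^2\le Pk$. \quad \QED \vspace{3mm}

The main result of the paper reads as follows.

\begin{theorem} \label{poly}
Under the assumptions (a1) and (a2) the system does not bind.
Moreover, if all $m_j\ge 5$, then
\begin{equation} \label{spec}
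\sigma(H)=\Big[\min_{i<j}E_{ij},\,\infty\Big)\,,
\end{equation}
and in the clamped model $e(y)>\min_{i<j}E^\cl_{ij}$ for every
configuration $y$.
\end{theorem}
{\sl Proof:} Suppose that the system binds. By {\em (a1)} we have
$Z-z_j\ge 2$ for all $j$, so (\ref{Dbound}) holds. We are going to
estimate $\av{D}$ from below by integrating first over the position
of the electron.

In the quantum case put $y_1=0$ and fix the other nuclear positions.
Normalizing $|\psi|^2$ as a function of $x$, we obtain the
conditional distribution of the electron. In the clamped case there
is no conditioning. The function $D$ is nonnegative, has a finite
expectation, and grows quadratically in $x$. Hence for almost every
$y$ the conditional distribution has a mean $\bar x$ and a finite
variance $\varsigma^2>0$, defined as the mean of $|x-\bar x|^2$. Put
$$ \rho_j:=|\bar x-y_j|\,, \qquad s_j:=\sqrt{\rho_j^2+\varsigma^2}
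\,. $$
The conditional mean of $r_j^2$ equals $s_j^2$, and that of $r_j$ is
at most $s_j$. The conditional mean of $D$ is therefore at least
\begin{equation} \label{DD}
\DD(z):=\sum_{i<j}z_iz_j\,{s_i^2+s_j^2\over R_{ij}}-\sum_j z_js_j\,.
\end{equation}
The next two lemmas compare $\DD$ with $\varsigma$. They are
geometric statements, valid for any distinct points $y_j$, any $\bar
x$, and any $\varsigma>0$.

\begin{lemma} \label{tri}
For three points we have
$$ \sum_{1\le i<j\le 3}{s_i^2+s_j^2\over R_{ij}}-(s_1+s_2+s_3)\ge
\sqrt 3\,\varsigma\,. $$
\end{lemma}
{\sl Proof:} We abbreviate $A_{ij}:=s_i^2+s_j^2$ and
$$ S:=\sum_j\rho_j^2\,, \qquad Q:=\sum_j s_j^2=S+3\varsigma^2\,,
\qquad N:=\sum_j s_j\,. $$
The identity $\sum_{i<j}R_{ij}^2=3S-|\sum_j(y_j-\bar x)|^2$ implies
$\sum_{i<j}R_{ij}\le 3\sqrt S$. For distinct $i,j,l$ the Schwarz
inequality gives $\sqrt{A_{ij}A_{il}}\ge s_i^2+s_js_l$. It follows
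that
$$ \Bigg(\sum_{i<j}\sqrt{A_{ij}}\Bigg)^2\ge 2Q+2Q+2\sum_{j<l}s_js_l
=3Q+N^2\,. $$
Another application of the Schwarz inequality now yields
$$ \sum_{i<j}{A_{ij}\over R_{ij}}-N\ge{3Q+N^2\over 3\sqrt S}-N\ge
{Q\over\sqrt S}-{3\over 4}\sqrt S={\sqrt S\over 4}
+{3\varsigma^2\over\sqrt S}\,, $$
where in the second step we have minimized over $N$. The last
expression is at least $\sqrt 3\,\varsigma$. \quad \QED \vspace{2mm}

We pass to general charges by increasing them from those of a unit
triple.

\begin{lemma} \label{gen}
Under the assumption (a1) we have $\DD(z)\ge c(P)\varsigma$, where
$$ c(P):=\sqrt 3+{8\over 7}\,(P-3)\,. $$
\end{lemma}
{\sl Proof:} We use the inequality $s^2/R\ge as-a^2R/4$ with $a=1$
for $s_i$ and with $a={3\over 2}$ for $s_j$. Since $R_{ij}\le
\rho_i+\rho_j$, we get
$$ {s_i^2+s_j^2\over R_{ij}}\ge{s_j\over 2}+\Big(s_i-{13\over 16}
\,\rho_i\Big)+\Big(s_j-{13\over 16}\,\rho_j\Big)\,. $$
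For $0\le b\le 1$ one has $s_i\ge b\rho_i+\sqrt{1-b^2}\,\varsigma$.
Each bracket is thus at least $\sqrt{87}\,\varsigma/16$, which
exceeds $4\varsigma/7$.

Regard now $\DD$ and $P$ as polynomials in $z\in[0,\infty)^K$. At any
point where $Z-z_j\ge 2$ we obtain
$$ {\partial\DD\over\partial z_j}\ge(Z-z_j)\left({s_j\over 2}
+{8\over 7}\,\varsigma\right)-s_j\ge{8\over 7}\,\varsigma\,(Z-z_j)
={8\over 7}\,\varsigma\,{\partial P\over\partial z_j}\,. $$
Consider the segment from $(1,1,1,0,\dots,0)$ to the given vector of
charges. Along it no coordinate decreases, and $Z-z_j\ge 2$ for all
$j$. Hence $\DD-{8\over 7}\varsigma P$ does not decrease either. At
the initial point $P=3$, and $\DD\ge\sqrt 3\,\varsigma$ by
Lemma~\ref{tri}. \quad \QED \vspace{2mm}

It remains to see that $\varsigma$ cannot be small on average.

\begin{lemma} \label{spread}
$\;\av{\varsigma}\ge 3/(2k)$.
\end{lemma}
{\sl Proof:} Inequality (\ref{heis}) with $a=\bar x$ gives, for
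almost every $y$,
$$ {9\over 4\varsigma^2}\int|\psi|^2\,\D x\le\int|\nabla_0\psi|^2\,
\D x\,. $$
Integration over the nuclear variables yields
$\av{\varsigma^{-2}}\le 4k^2/9$. By Jensen's inequality,
$\av{\varsigma}\ge\av{\varsigma^{-2}}^{-1/2}$. \quad \QED
\vspace{2mm}

\noindent {\sl Proof of Theorem~\ref{poly}, continued:}
Lemmas~\ref{gen} and \ref{spread} and Proposition~\ref{kin} show that
$$ \av{D}\ge c(P)\av{\varsigma}\ge{3c(P)\over 2k}\ge{3(K-1)\over 2}\:
{c(P)\over P}\,. $$
Comparing this with (\ref{Dbound}), we arrive at a necessary
condition for binding,
\begin{equation} \label{nec}
{3(K-1)\over K}\:{c(P)\over P}\le 1+{3\over 4K}\sum_j{1\over m_j}\,.
\end{equation}
The function $c(P)/P={8\over 7}-({24\over 7}-\sqrt 3)/P$ is
increasing, and $P\ge K(K-1)/2$. If $K=3$, the left side of
(\ref{nec}) is at least $2/\sqrt 3>1.154$, while by {\em (a2)} the
right side is at most $1.15$. If $K\ge 4$, the left side is at least
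${3\over 8}(\sqrt 3+{24\over 7})>1.93$, while the right side is at
most $1.75$. In both cases we have a contradiction, so the system
does not bind.

If all $m_j\ge 5$, this conclusion applies to every subsystem with at
least three nuclei. Proposition~\ref{HVZ} and induction in $K$ then
give (\ref{spec}). Letting the masses tend to infinity and using
(\ref{BO}), we find $E^\cl=\min_{i<j}E^\cl_{ij}$. We have already
shown that this infimum is not attained. \quad \QED \vspace{3mm}

As a consequence we obtain a sharp lower bound on the energy of one
electron among arbitrarily many nuclei. Denote by $E_2(a)$ the energy
$E^\cl$ for two nuclei of charge $a$. Thus $E_2(1)$ is the minimum of
the Born-Oppenheimer curve of ${\rm H}_2^+$.

\begin{corollary} \label{stab}
Let $a\ge 1$. For any $K$, any configuration $y$, and any charges
$0<z_j\le a$, we have
$$ -{1\over 2}\Delta-V+U\ge E_2(a)\,. $$
The constant is optimal, and it equals $-a^2/2$ if $a\ge{7\over 4}$.
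\end{corollary}
{\sl Proof:} We follow the reduction of Daubechies and Lieb
\cite{DL}. The operator is affine in each $z_j$, so the bottom of its
spectrum is separately concave in the charges. It is therefore enough
to consider $z_j\in\{0,a\}$. With three or more nonzero charges the
bound follows from Theorem~\ref{poly}, and with fewer it follows from
the definition. Optimality is clear. For $a\ge{7\over 4}$,
Proposition~\ref{two} and scaling give $E_2(a)\ge -a^2/2$. The
opposite inequality is obtained by removing one nucleus. \quad \QED

\begin{remark} \label{light}
{\rm For unit charges only the two largest masses need to be
restricted. Let $m_1\ge m_2\ge\dots\ge m_K$ and $m_2\ge 5$, and raise
$m_3,\dots,m_K$ to $m_2$. This can only decrease the form
(\ref{form}). By Theorem~\ref{poly} and monotonicity in the masses,
the infimum of the new form is $E_{12}$, and it is not attained. The
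original form has $E\le E_{12}$, so it has no minimizer either. In
particular, ${\rm H}_2^+$ cannot bind a positron.}
\end{remark}


\setcounter{equation}{0}
\section{Diatomic ions} \label{diat}

To complete the list we have to discuss two nuclei. For finite masses
Proposition~\ref{two} alone is not sufficient, because the atomic
threshold lies slightly above its clamped value. It does show that
the nuclei of a bound ion would have to be far apart, and
Proposition~\ref{mult} rules this out.

\begin{theorem} \label{di}
Let $K=2$, $z_1\ge z_2$ and $z_1\ge 2$, and suppose that either
$z_2=1$ or $z_2\ge 2$. If the nuclei are clamped, or if $m_1,m_2\ge
1000$, then the system does not bind.
\end{theorem}
{\sl Proof:} Suppose that it binds. We measure lengths in units of
$1/z_1$ and energies in units of $z_1^2$. Writing $R:=R_{12}$,
$z:=z_2$ and $\zeta:=z_2/z_1$, we then have
$$ V={1\over r_1}+{\zeta\over r_2}\,, \qquad U={z\over R}\,, \qquad
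W_2={z\over R}-{\zeta\over r_2}\,, $$
and $D=z(r_1^2+r_2^2)/R-r_1-\zeta r_2$. Relations (\ref{virial}) and
(\ref{kbounds}) and Proposition~\ref{mult} keep their form. Put
$v_j:=\av{1/r_j}$ and $u:=\av{1/R}$. Let $\delta:=10^{-3}$ in the
quantum case and $\delta:=0$ in the clamped one. Then $E\le
E^{(2)}\le-{1\over 2}(1-\delta)$.

We write the potential as
$$ V-U={1-\zeta\over r_1}+\zeta\left({1\over r_1}+{1\over r_2}
-{7\over 4R}\right)-{z-7\zeta/4\over R}\,, $$
and note that $z-7\zeta/4\ge z/8$, since $z_1\ge 2$. By
(\ref{kbounds}) we have $\av{V-U}\le k$, so (\ref{virial}) gives
\begin{equation} \label{apriori}
k\le 1\,, \qquad v_1+v_2\ge 1-\delta\,.
\end{equation}
The same decomposition, combined with $t[\psi]\ge k^2/2$ and
Proposition~\ref{two}, gives
\begin{equation} \label{gap}
{1-\zeta\over 2}\,(k^2-2v_1+1)+{zu\over 8}\le E+{1\over 2}\le
{\delta\over 2}\,.
\end{equation}
The first term is nonnegative, because $v_1\le k$. Hence $0<u\le
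4\delta/z$. In the clamped case this is already a contradiction. In
the quantum case we distinguish two possibilities.

Suppose first that $z=1$, so that $\zeta\le{1\over 2}$. Put
$n:=(x-y_1)/r_1$. Integration by parts and (\ref{gap}) yield
$$ \|\nabla_0\psi+n\psi\|^2=k^2-2v_1+1\le 2\delta\,. $$
The function $g:=\min\{1,r_1/R\}$ satisfies ${\rm div}_x(gn)\le 3/R$.
Therefore
$$ \av{g}={\rm Re}\int g\bar\psi\;n\cdot(\nabla_0\psi+n\psi)
+{1\over 2}\av{{\rm div}_x(gn)}\le\sqrt{2\delta}+6\delta<0.06\,. $$
By the triangle inequality $r_2/R\ge 1-g$, so $\av{r_2/R}>0.94$.
However, Proposition~\ref{mult}(i) gives $\av{r_2/R}\le\zeta+v_2/8\le
{5\over 8}$, a contradiction.

Suppose now that $z\ge 2$, so that $u\le 2\delta$.
Proposition~\ref{mult}(ii) applies and gives $\av{D}<1.01$. Since
$R\le r_1+r_2$, we also have
$$ D\ge{(r_1+r_2)^2+(r_1-r_2)^2\over R}-(r_1+r_2)\ge
{(r_1-r_2)^2\over R}\,. $$
Put $r:=\min\{r_1,r_2\}$, and let $\chi$ be the indicator function of
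the set where $r\le R/4$. On this set $|r_1-r_2|\ge R/2$. Hence
$\av{\chi R}\le 4.04$, and
$$ \av{\chi}^2\le\av{\chi R}\,u\le 8.08\,\delta\,. $$
Furthermore, $1/r_1+1/r_2\le\chi/r+8/R$ holds everywhere, and
$\av{r^{-2}}\le 8$ by (\ref{kbounds}) and (\ref{apriori}). Using
(\ref{apriori}) once more we find
$$ 1-17\delta\le\av{\chi/r}\le\sqrt{8\av{\chi}}\,. $$
Thus $(1-17\delta)^4\le 64\cdot 8.08\,\delta$. This is false for
$\delta=10^{-3}$, where the left side exceeds $0.9$ and the right
side is below $0.6$. \quad \QED \vspace{3mm}

Every atomic nucleus is more than $1800$ times heavier than the
electron. Theorems~\ref{poly} and \ref{di} therefore answer the
question posed in the introduction.

\begin{corollary} \label{class}
Consider one electron and $K\ge 2$ nuclei with positive integer
charges, either clamped or of masses at least $1000$. If the system
binds, then $K=2$ and $z_1=z_2=1$.
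\end{corollary}

\begin{remark} \label{scope}
{\rm The statistics of identical nuclei does not affect this
conclusion. It restricts the Hamiltonian to an invariant subspace,
which cannot create an eigenvalue at or below $E$. Nor does it raise
the lowest dissociation threshold. Indeed, the threshold channel
contains at most two nuclei bound to the electron, and two identical
bosons, or two identical fermions with nonzero spin, admit a
spatially symmetric state.

Our results concern the bottom of the spectrum. They do not exclude
resonances, eigenvalues embedded in the continuum, or local minima of
$e$ above the threshold. We also leave open the case of three
positive particles with masses comparable to the electron mass, apart
from what is covered by (\ref{nec}) and Remark~\ref{light}.}
\end{remark}


\setcounter{section}{1} \setcounter{equation}{0}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
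\section*{Appendix}

Here we prove Proposition~\ref{two}. The operator $-{1\over 2}\Delta
-1/r_1-1/r_2$ is the mean of two hydrogenic operators with charge
two, so it is bounded below by $-2$. This settles the case $R\le
{7\over 6}$, and from now on we assume $R\ge{7\over 6}$.

We use the prolate spheroidal coordinates $\xi=(r_1+r_2)/R$,
$\eta=(r_1-r_2)/R$ and the azimuth $\varphi$. The volume element is
${1\over 8}R^3(\xi^2-\eta^2)\,\D\xi\,\D\eta\,\D\varphi$. Let $\phi\in
C_0^\infty(\R^3)$. After dropping the nonnegative azimuthal part of
the kinetic energy, we see that the form of $-{1\over 2}\Delta-1/r_1
-1/r_2+7/(4R)+{1\over 2}$ is at least
\begin{eqnarray}
\lefteqn{{R\over 4}\int\Big\{(\xi^2-1)|\partial_\xi\phi|^2
+\big[p^2(\xi^2-1)-2R\xi\big]|\phi|^2} \nonumber \\ && +\,
(1-\eta^2)|\partial_\eta\phi|^2+p^2(1-\eta^2)|\phi|^2\Big\}\,
\D\xi\,\D\eta\,\D\varphi\,, \label{sep}
\end{eqnarray}
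where $p:={1\over 2}\sqrt{R^2+7R/2}$. We estimate the two lines
separately. The integrations by parts below produce no boundary
terms, because the weights $\xi^2-1$ and $1-\eta^2$ vanish at the
endpoints.

For the first line put $q:={1\over 2}\big(1+\sqrt{R^2-R/2+1}\,\big)$.
Then $p^2-q^2=R-q$, and $q\le R$ since $R\ge{7\over 6}$. Expanding
the inequality $\int(\xi^2-1)|\partial_\xi\phi+q\phi|^2\,\D\xi\ge 0$
we obtain
$$ \int(\xi^2-1)|\partial_\xi\phi|^2\,\D\xi\ge\int\big[2q\xi
-q^2(\xi^2-1)\big]|\phi|^2\,\D\xi\,. $$
The first line of (\ref{sep}) can thus be replaced by $|\phi|^2$
multiplied by
$$ (p^2-q^2)(\xi^2-1)-2(R-q)\xi=(R-q)\big[(\xi-1)^2-2\big]\ge
2q-2R\,. $$

For the second line put $b:=p-{1\over 2}$ and $w:=1-\eta^2$.
Expanding the inequality $\int w|\partial_\eta\phi-b\eta\phi|^2\,
\D\eta\ge 0$ we obtain
$$ \int w|\partial_\eta\phi|^2\,\D\eta\ge\int\big[b(2-3w)
-b^2w(1-w)\big]|\phi|^2\,\D\eta\,. $$
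Since $p^2-b^2=b+{1\over 4}$, the second line can be replaced by
$|\phi|^2$ multiplied by
$$ b(2-3w)-b^2w(1-w)+p^2w=2b-1+(bw-1)^2+{w\over 4}\ge 2p-2\,. $$

It remains to check that $2p+2q-2R-2\ge 0$, that is,
$$ \sqrt{R^2+7R/2}+\sqrt{R^2-R/2+1}\ge 2R+1\,. $$
For ${7\over 6}\le R\le 2$ the two square roots are at least $R+1$
and $R$, respectively. For $R\ge 2$ they are at least $R+{5\over 4}$
and $R-{1\over 4}$. Hence (\ref{sep}) is nonnegative, and the
proposition follows by density. \quad \QED


\end{document}
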